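# Path integrals, Nash inequalities and a Bakry–Émery theorem for dissipative quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KMS-symmetric quantum Markov semigroup that drives $n$ continuous degrees of freedom to the Gibbs state of $-\frac{\hbar^2}{2}\Delta+U$. Suppose that $\|U''\|\le L$ and that $\beta\hbar\sqrt L$ is below an absolute constant. We prove that the spectral gap and the logarithmic Sobolev constant of the semigroup agree, up to absolute factors, with those of a classical measure, namely the position distribution of the Gibbs state. The classical logarithmic Sobolev constant also bounds the decay rate of the quantum relative entropy from below. No locality, convexity or weak coupling is assumed. The results hold at any temperature if $U''$ is close to a constant non-negative matrix. For uniformly convex potentials we obtain a Bakry–Émery theorem, with a rate of entropy decay independent of $n$ and $\hbar$.

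**Contents.** 1. Introduction. 2. Gibbs samplers for Schrödinger operators. 3. Preliminaries on heat kernels. 4. Comparison of Dirichlet forms. 5. A non-commutative Nash inequality. 6. Functional inequalities.

## 1. Introduction

For the Langevin diffusion with invariant measure proportional to $e^{-\beta U}$, the analysis of equilibration in high dimension rests on two facts:

1. the decay rate of the relative entropy is given by the logarithmic Sobolev constant of the invariant measure;
2. if $U''\ge\kappa>0$, this rate is at least $2\kappa$ in every dimension [BE85].

Here we prove versions of (1) and (2) for the thermalization of quantum particles in the potential $U$.

Carlen and Maas [CM17, CM20] developed a non-commutative transport calculus in which Ricci curvature bounds imply entropy decay. Their approach requires GNS detailed balance. For continuous variables, their curvature bound covers the Bose Ornstein–Uhlenbeck semigroup, that is, quadratic $U$. For other potentials the natural dynamics are the Gibbs samplers of Chen, Kastoryano and Gilyén [CKG23] and of Ding, Li and Lin [DLL25], which were constructed in infinite dimensions by Becker, Rouzé and Salzmann [BRS26a]. In general these satisfy only KMS detailed balance, so the transport calculus does not apply.

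Entropy decay for such samplers has recently received much attention. Chen, Ding and Lu [CDL26] obtained size-independent rates for finite-range spin systems, in one dimension or at high temperature. For continuous variables, [BRS26c] extends a hypercontractive criterion of Gao and Wang [GW26] and applies it to Bose–Hubbard models and truncated Coulomb gases, with rates that may depend on the size of the system. The particle-number-independent gaps of [BRS26b] require pair couplings that vanish as the system grows. The classical limit of related generators is studied in [GZ26]. Logarithmic Sobolev inequalities for the Euclidean path measures of quantum lattice systems have a longer history (see, e.g., [LPY96]), but they concern a classical diffusion of paths.

Our main result, Theorem 2.3, identifies the functional inequalities of the quantum sampler with those of the probability measure $\mu(dx)=\sigma(x,x)\,dx$, where $\sigma$ is the Gibbs state. It applies to every smooth confining potential with $\|U''\|\le L$, provided that
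$$\beta\hbar\sqrt L\le c_0 \tag{1.1}$$
for an absolute constant $c_0$. Thus the temperature must exceed a fixed multiple of the Debye temperature $\hbar\sqrt L$. This is not a weak coupling condition: for any $\beta$ and $L$ it holds once $\hbar$ is small enough, uniformly in $n$, whether or not the system is near a phase transition. Under (1.1), every classical criterion for a logarithmic Sobolev inequality for $\mu$ yields quantum entropy decay. The Bakry–Émery criterion gives Corollary 2.4.

The proof has two new ingredients. The first is a dimension-free equivalence between the quantum Dirichlet form and a classical Dirichlet form on integral kernels (Theorem 4.3). This does not yet control the entropy, since the entropy of an operator is not a local functional of its kernel. The second is a Nash inequality that bounds a weighted trace norm from below in terms of the classical form (Theorem 5.1). To pass from there to the relative entropy we use the tensor power argument of [CDL26].

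An important case is left open. We do not treat strongly anharmonic potentials below the Debye temperature, even convex ones, nor potentials with unbounded Hessian. We also make no claim about Ricci curvature in the sense of [CM20].

### 1.1. Notation

Schatten norms of operators on $L^2(\mathbb R^n)$ are denoted by $\|\cdot\|_p$. A Hilbert–Schmidt operator $X$ is identified with its kernel $X(z)$, where $z=(x,y)\in\mathbb R^{2n}$, and $\langle X,Y\rangle=\operatorname{Tr}[X^*Y]$. For a vector of such operators we set $\|(X_j)\|_2^2=\sum_j\|X_j\|_2^2$. Functions of $z$, possibly matrix-valued, act on kernels by multiplication. The relative entropy is
$$\operatorname{Ent}_\sigma(\rho)=\operatorname{Tr}[\rho(\log\rho-\log\sigma)].$$

For a probability measure $\pi$ on a Euclidean space, $\lambda(\pi)$ and $\alpha(\pi)$ are the largest constants in
$$\lambda\operatorname{Var}_\pi(f)\le\int|\nabla f|^2d\pi,\qquad \alpha\operatorname{Ent}_\pi(f^2)\le2\int|\nabla f|^2d\pi,$$
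where $\operatorname{Ent}_\pi(h)=\int h\log\big(h/\!\int h\,d\pi\big)\,d\pi$. We use the following standard facts [BGL14]:

- $\alpha(\pi)\le\lambda(\pi)$ and $\alpha(\pi^{\otimes N})=\alpha(\pi)$;
- $\alpha(\pi)\ge\kappa$ if $(-\log\pi)''\ge\kappa$;
- $\alpha(\pi)\,W_1(h\pi,\pi)^2\le2\operatorname{Ent}_\pi(h)$ for probability densities $h$, where $W_1$ is the Kantorovich distance.

The letter $C$ denotes a finite positive constant that depends only on the number $\Lambda$ in Assumption 2.1. Its value may change from line to line.

## 2. Gibbs samplers for Schrödinger operators

### 2.1. The Hamiltonian

Put $V(x)=\frac\beta2U(\hbar\sqrt{\beta/2}\,x)$. A dilation transforms $\beta(-\frac{\hbar^2}2\Delta+U)$ into $2H$, where
$$H=-\tfrac12\Delta+V,\qquad V''=(\beta\hbar/2)^2\,U''. \tag{2.1}$$
We work in these units, so that the inverse temperature is $2$.

**Assumption 2.1.** Let $\Lambda\ge0$ and $0\le\varepsilon\le\frac14$. The potential $V$ is smooth, its derivatives of order at least two are bounded, and $V(x)\ge a|x|^2-b$ for some $a,b>0$. There is a symmetric matrix $Q$ such that
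$$0\le Q\le\Lambda,\qquad \|V''(x)-Q\|\le\varepsilon\quad\text{for all }x\in\mathbb R^n.$$

Neither $a,b$ nor the bounds on derivatives of order three and higher enter our estimates.

Adding a constant to $V$, we arrange that $\operatorname{Tr}e^{-2H}=1$. In particular $H>0$. We write
$$K_t=e^{-tH},\qquad\sigma=K_2,\qquad\Omega=\sigma^{1/2}=K_1,\qquad\mu(dx)=K_2(x,x)\,dx.$$
By elliptic regularity, the eigenfunctions $\psi_m$ of $H$ and the strictly positive kernels $K_t$ are Schwartz functions.

Let $\mathcal Q$ be the Hilbert space of operators $X$ for which $H^{1/2}X$ and $XH^{1/2}$ are Hilbert–Schmidt. The span $\mathcal Q_0$ of the matrix units $|\psi_m\rangle\langle\psi_l|$ is dense in $\mathcal Q$. We set
$$\mathcal AX=HX-XH,\qquad \mathcal U_tX=e^{it\mathcal A}X=e^{itH}Xe^{-itH}.$$

### 2.2. The Dirichlet form

Let $k(t)=(2\pi)^{-1/2}e^{-t^2/2}$. For real $c$ and complex $\nu$,
$$\int k(t+ic)e^{it\nu}\,dt=e^{-\nu^2/2+c\nu}. \tag{2.2}$$
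We couple the system to the bath through the position operators. Define
$$B_j=\int k(t)\,\mathcal U_t(x_j)\,dt,\qquad L_j=\int k(t-\tfrac i2)\,\mathcal U_t(x_j)\,dt,\qquad \partial_jX=L_jX-XL_j^*.$$
Formally, $\partial_j(\sigma^{1/4}A\sigma^{1/4})=\sigma^{1/4}[B_j,A]\sigma^{1/4}$. Since $x_jH^{-1/2}$ is bounded, $\partial=(\partial_j)_j$ is bounded on $\mathcal Q$. For $X\in\mathcal Q$ we put
$$\mathscr E(X)=\int g(t)\,\|\partial\,\mathcal U_{-t}X\|_2^2\,dt,\qquad g(t)=\frac1{2\cosh\pi t}. \tag{2.3}$$
Forms of this type go back to Park [Par00]. This one belongs to the sampler of [DLL25, BRS26a] with a Gaussian filter, whose generator is formally
$$\mathscr LA=i[G,A]+\sum_j\Big(L_j^*AL_j-\tfrac12\{L_j^*L_j,A\}\Big),\qquad G=\tfrac i2\tanh(\mathcal A/2)\sum_jL_j^*L_j.$$
We use only the form (2.3). For completeness, the following construction is proved in Section 4.3.

**Proposition 2.2** (The semigroup). *There is $\varepsilon_0(\Lambda)>0$ such that for $\varepsilon\le\varepsilon_0(\Lambda)$ the form $\mathscr E$ is closable. The self-adjoint semigroup $(T_t)$ of its closure is completely positive and fixes $\Omega$. There is a quantum Markov semigroup $(\mathscr P_t)$, KMS-symmetric with respect to $\sigma$, whose action on trace class operators satisfies*
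$$\mathscr P_t^\dagger(\sigma^{1/4}X\sigma^{1/4})=\sigma^{1/4}T_t(X)\sigma^{1/4}. \tag{2.4}$$

We denote the closure by $\mathscr E$ as well, and its domain by $\mathcal D$. Let $\lambda(\mathscr L)$ and $\alpha(\mathscr L)$ be the largest constants in
$$\lambda\big(\|X\|_2^2-|\langle\Omega,X\rangle|^2\big)\le\mathscr E(X),\qquad\alpha\operatorname{Ent}_\sigma(\rho)\le2\,\mathscr E(\sqrt\rho),$$
where $X\in\mathcal D$ and $\rho$ is a density operator with $\sqrt\rho\in\mathcal D$.

### 2.3. Main results

**Theorem 2.3** (Equivalence of quantum and classical inequalities). *For every $\Lambda\ge0$ there are $\varepsilon_0>0$ and $C<\infty$, depending only on $\Lambda$, with the following property. If $n\ge1$ and $V$ satisfies Assumption 2.1 with $\varepsilon\le\varepsilon_0$, then*

1. $C^{-1}\lambda(\mu)\le\lambda(\mathscr L)\le C\lambda(\mu)$;
2. $C^{-1}\alpha(\mu)\le\alpha(\mathscr L)\le C\alpha(\mu)$;
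3. *for every density operator $\rho$ and all $t\ge0$,*
$$\operatorname{Ent}_\sigma(\mathscr P_t^\dagger\rho)\le e^{-\alpha(\mu)t/C}\operatorname{Ent}_\sigma(\rho).$$

Assertion (3) is the modified logarithmic Sobolev inequality in integrated form. By (2.1), the case $\Lambda=0$ is the regime (1.1). General $\Lambda$ covers weakly anharmonic crystals at any positive temperature.

For the next result we return to the original units and measure time by the generator $(\beta\hbar)^{-2}\mathscr L$. By Theorem 4.3, its Dirichlet form is comparable to an integral of $\beta^{-1}|\nabla F|^2$. This matches the normalization of the Langevin diffusion $dx=-\nabla U\,dt+\sqrt{2/\beta}\,dw$.

**Corollary 2.4** (Bakry–Émery theorem for Schrödinger operators). *There are absolute constants $c_0,c>0$ such that the following holds. Let $U$ be smooth on $\mathbb R^n$, with bounded derivatives of order at least two. Suppose that*
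$$0<\kappa\le U''\le L,\qquad\beta\hbar\sqrt L\le c_0.$$
*Then every solution of $\partial_t\rho=(\beta\hbar)^{-2}\mathscr L^\dagger\rho$ satisfies*
$$\operatorname{Ent}_\sigma(\rho_t)\le e^{-c\kappa t}\operatorname{Ent}_\sigma(\rho_0).$$

There is no restriction on $L/\kappa$. By Pinsker's inequality, an initial state with relative entropy $O(n)$ is within trace distance $\delta$ of equilibrium after a time $O(\kappa^{-1}\log(n/\delta))$.

## 3. Preliminaries on heat kernels

In this section we collect the classical estimates that will be needed. Let $W_T=-\log K_T$ and $\omega=\sqrt Q$. For the quadratic potential $\frac12x\cdot Qx$, Mehler's formula shows that the Hessian of $W_T$ is
$$R_T=\frac{\omega}{\sinh\omega T}\begin{pmatrix}\cosh\omega T&-1\\-1&\cosh\omega T\end{pmatrix},\qquad\|R_T\|\le\frac2T+\sqrt\Lambda.$$
The corresponding mean path from $x$ to $y$ in time $T$ is $s\mapsto\ell_sz$, where
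$$\ell_s=\frac{\big(\sinh\omega(T-s),\ \sinh\omega s\big)}{\sinh\omega T},\qquad\|\ell_s\|\le1.$$
These expressions are interpreted by continuity on the kernel of $\omega$. For the potential $V$ and $T=1$, the mean path is
$$\varphi_s(z)=\frac{(K_s\,x\,K_{1-s})(z)}{K_1(z)}\in\mathbb R^n,\qquad \varphi_0(z)=x,\quad\varphi_1(z)=y.$$

**Lemma 3.1** (Hessian bounds). *For $0<T\le2$ we have $\|W_T''-R_T\|\le2\varepsilon T$. All derivatives of $W_T$ of order at least two are bounded, locally uniformly in $T$. For $T=1$, the map $(s,z)\mapsto\varphi_s(z)$ is continuous on $[0,1]\times\mathbb R^{2n}$, and $\|\nabla\varphi_s-\ell_s\|\le\varepsilon$.*

*Proof.* Put $V_1=V-\frac12x\cdot Qx$. Let $K_T^0$ be the Mehler kernel. Let $b$ be the centred Gaussian path on $[0,T]$ with covariance $(-\partial_s^2+Q)^{-1}$, with Dirichlet boundary conditions. The Feynman–Kac formula reads
$$K_T(z)=K_T^0(z)\,\mathbb E\exp\Big(-\int_0^TV_1(\ell_sz+b_s)\,ds\Big). \tag{3.1}$$
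Let $\mathbb P_z$ be the law of $b$ reweighted by this exponential. The Hessian of its action is bounded below by $-\partial_s^2-\varepsilon$. Since $-\partial_s^2\ge\pi^2/4$, this operator dominates both $1$ and $-\frac12\partial_s^2$.

The Brascamp–Lieb variance inequality [BL76], applied to finite-dimensional approximations, therefore has two consequences. The variance of a functional is at most the square of its Lipschitz constant on $L^2([0,T];\mathbb R^n)$. Moreover, $\operatorname{Var}(e\cdot b_s)\le2s(T-s)/T\le1$ for unit vectors $e$.

Fix a unit vector $\zeta\in\mathbb R^{2n}$. The functional
$$\Psi=\int_0^T\nabla V_1(\ell_sz+b_s)\cdot\ell_s\zeta\,ds$$
has Lipschitz constant at most $\varepsilon\sqrt T$. Differentiating (3.1) gives
$$\zeta\cdot(W_T''-R_T)\zeta=\mathbb E_z\int_0^T\ell_s\zeta\cdot V_1''\,\ell_s\zeta\,ds-\operatorname{Var}_z\Psi,$$
which is at most $(\varepsilon+\varepsilon^2)T$ in modulus.

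Similarly $\varphi_s(z)=\ell_sz+\mathbb E_zb_s$. This is continuous in $(s,z)$, and
$$(\nabla\varphi_s-\ell_s)\zeta=-\operatorname{Cov}_z(b_s,\Psi).$$
The bound on $\nabla\varphi_s$ follows from the Cauchy–Schwarz inequality.

Higher derivatives of $W_T$ are finite sums of expectations of bounded functionals and of joint cumulants, of order at least two, of uniformly Lipschitz functionals. These are bounded uniformly in $z$, since $\mathbb P_z$ is uniformly log-concave. ∎

For $T\in\{\frac12,1\}$ consider the probability density
$$\pi^T(x,y)=K_T(x,y)\,K_{2-T}(x,y).$$
Its $x$-marginal is $\mu$, and $\pi^1=\Omega^2$. The following lemma is an instance of the two-scale argument of [GOVW09].

**Lemma 3.2** (Two-point measures). *We have $\alpha(\mu)\le\lambda(\mu)\le C$. For $T\in\{\frac12,1\}$,*
$$\lambda(\pi^T)\ge\lambda(\mu)/C,\qquad\alpha(\pi^T)\ge\alpha(\mu)/C.$$

*Proof.* The function $u(x)=W_2(x,x)$ satisfies $\|u''\|\le C$. Integration by parts and the Cauchy–Schwarz inequality give
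$$1\le\operatorname{Var}_\mu(x_1)\int(\partial_1u)^2d\mu=\operatorname{Var}_\mu(x_1)\int\partial_1^2u\,d\mu.$$
Hence $\lambda(\mu)\le1/\operatorname{Var}_\mu(x_1)\le C$.

Put $w=W_T+W_{2-T}$. Lemma 3.1 gives
$$\nabla_y^2w\ge\frac1T+\frac1{2-T}-4\varepsilon\ge1,\qquad\|\nabla_x\nabla_yw\|\le\frac1T+\frac1{2-T}+4\varepsilon\le4.$$
So the conditional law $\pi_x$ of $y$ satisfies $\alpha(\pi_x)\ge1$. Also, $e\cdot\nabla_xw$ is $4$-Lipschitz in $y$ for every unit vector $e$.

Let $F$ be a smooth positive test function, and set
$$f^2=\int F^2d\pi_x,\qquad p^2=\int|\nabla_xF|^2d\pi_x,\qquad q^2=\int|\nabla_yF|^2d\pi_x.$$
Then
$$2f\nabla f=2\int F\nabla_xF\,d\pi_x-\operatorname{Cov}_{\pi_x}(F^2,\nabla_xw).$$
The covariance has norm at most $4f^2W_1(f^{-2}F^2\pi_x,\pi_x)\le8fq$. Thus $|\nabla f|\le p+4q$, and
$$\operatorname{Ent}_{\pi^T}(F^2)=\operatorname{Ent}_\mu(f^2)+\int\operatorname{Ent}_{\pi_x}(F^2)\,d\mu\le2\Big(\frac{17}{\alpha(\mu)}+1\Big)\int|\nabla F|^2d\pi^T.$$

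For the Poincaré inequality take $f=\int F\,d\pi_x$ instead. Since $|\operatorname{Cov}_{\pi_x}(F,\nabla_xw)|\le4q$, we again have $|\nabla f|\le p+4q$. Decomposing the variance gives $\lambda(\pi^T)^{-1}\le17\lambda(\mu)^{-1}+1$.

In both bounds the additive $1$ is absorbed using $\alpha(\mu)\le\lambda(\mu)\le C$. ∎

## 4. Comparison of Dirichlet forms

In this section we compare $\mathscr E$ with the classical Dirichlet form of the measure $\Omega^2\,dz$. Write $W=W_1$ for the function $-\log\Omega$, and set
$$\nabla_\Omega X=\Omega\,\nabla(X/\Omega)=\nabla X+X\nabla W,\qquad\mathscr E_{\rm cl}(X)=\|\nabla_\Omega X\|_2^2=\int|\nabla(X/\Omega)|^2\,\Omega^2\,dz.$$
Since $\nabla W$ grows at most linearly, $\nabla_\Omega$ is bounded on $\mathcal Q$.

### 4.1. Commutation relations

Let $J=\operatorname{diag}(I,-I)$ on $\mathbb R^{2n}$. On kernels, $\mathcal A=H_x-H_y$, and $\mathcal A\Omega=0$. Consequently
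$$\mathcal A(F\Omega)=\Omega\,\tilde{\mathcal A}F,\qquad\tilde{\mathcal A}=-\tfrac12\nabla\cdot J\nabla+(J\nabla W)\cdot\nabla. \tag{4.1}$$
Differentiating $\tilde{\mathcal A}F$, we find
$$\nabla_\Omega\mathcal A=\mathcal A\nabla_\Omega+N\nabla_\Omega,\qquad N=W''J. \tag{4.2}$$
Thus the gradient obeys a closed linear equation under the real-time dynamics. The coefficient $N$ is a multiplication operator, so its norm is controlled pointwise. This is the reason that no locality is needed.

Put $N_0=R_1J$. Then $\|N-N_0\|\le2\varepsilon$ and $N_0^2=Q\oplus Q$.

**Lemma 4.1** (Approximate intertwining). *Suppose that $\varepsilon$ is small enough in terms of $\Lambda$. For $X\in\mathcal Q_0$, the vector $Y(t)=\mathcal U_t\nabla_\Omega\,\mathcal U_{-t}X$ satisfies*
$$\|Y(t)\|_2\le Ce^{|t|}\|Y(0)\|_2,\qquad\|Y(t)-e^{-itN_0}Y(0)\|_2\le C\varepsilon e^{|t|}\|Y(0)\|_2.$$

*Proof.* By (4.2), $Y'(t)=-iN(t)Y(t)$, where $N(t)=\mathcal U_tN\mathcal U_{-t}$. The constant matrix $N_0$ commutes with $\mathcal U_t$, so $\|N(t)-N_0\|\le2\varepsilon$.

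Since $e^{-itN_0}=\cos\omega t-iN_0\,\omega^{-1}\sin\omega t$, we have $\|e^{-itN_0}\|\le C_1e^{|t|/2}$ with $C_1=2(2+\sqrt\Lambda)$. Duhamel's formula reads
$$Y(t)=e^{-itN_0}Y(0)-i\int_0^te^{-i(t-r)N_0}\big(N(r)-N_0\big)Y(r)\,dr.$$
If $4\varepsilon C_1\le1$, Gronwall's lemma gives the first bound with constant $C_1$. Inserting it in the integral gives the second bound with constant $4C_1^2$. ∎

Next we express the quantum derivatives through the classical gradient. Let $\nabla\varphi_s$ denote the $n\times2n$ Jacobian of the mean path, and set
$$M_s=(\nabla\varphi_s)J,\qquad k_s(t)=k\big(t+i(s-\tfrac12)\big).$$

**Proposition 4.2** (Chain rule along the mean path). *For $X\in\mathcal Q_0$,*
$$\partial X=\int_0^1\!\!\int k_s(t)\;\mathcal U_t\,M_s\nabla_\Omega\,\mathcal U_{-t}X\;dt\,ds. \tag{4.3}$$

*Proof.* For $0<s<1$ we have $\partial_s(K_sxK_{1-s})=-\mathcal A(K_sxK_{1-s})$. This says that $\partial_s\varphi_s=-\tilde{\mathcal A}\varphi_s$. The product rule for (4.1) then gives the pointwise identity
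$$\mathcal A(\varphi_sX)-\varphi_s\mathcal AX=-(\partial_s\varphi_s)X-M_s\nabla_\Omega X.$$
Pair it with $X'\in C_c^\infty$, multiply by $e^{(s-1/2)\nu}$ with $\nu\in\mathbb R$, and integrate over $s$. Since $\varphi_0X=xX$ and $\varphi_1X=Xx$, we obtain
$$\begin{aligned}e^{-\nu/2}\langle X',xX\rangle-e^{\nu/2}\langle X',Xx\rangle=\int_0^1e^{(s-1/2)\nu}\Big(&\langle X',M_s\nabla_\Omega X\rangle+\langle\mathcal AX',\varphi_sX\rangle\\&-\langle X',\varphi_s\mathcal AX\rangle-\nu\langle X',\varphi_sX\rangle\Big)ds.\end{aligned}$$
By Lemma 3.1, $\varphi_s$ grows at most linearly, uniformly in $s$. So the identity extends to Schwartz kernels $X'$.

Now take matrix units $X$ and $X'$, with $\mathcal AX=\theta X$ and $\mathcal AX'=\theta'X'$, and choose $\nu=\theta'-\theta$. The last three terms cancel. Multiply by $e^{-\nu^2/2}$ and use (2.2). The left-hand side becomes $\langle X',\partial X\rangle$, and the right-hand side becomes the pairing of $X'$ with the right-hand side of (4.3). ∎

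### 4.2. The two-sided bound

**Theorem 4.3** (Equivalence of the Dirichlet forms). *There is $\varepsilon_0(\Lambda)>0$ such that for $\varepsilon\le\varepsilon_0(\Lambda)$ and all $X\in\mathcal Q$,*
$$C^{-1}\mathscr E_{\rm cl}(X)\le\mathscr E(X)\le C\,\mathscr E_{\rm cl}(X).$$

*Proof.* By density we may assume that $X\in\mathcal Q_0$. With $Y$ as in Lemma 4.1, formula (4.3) gives
$$\mathcal U_t\,\partial\,\mathcal U_{-t}X=\int_0^1\!\!\int k_s(\tau)\,\big(\mathcal U_{t+\tau}M_s\mathcal U_{-t-\tau}\big)\,Y(t+\tau)\,d\tau\,ds.$$
Let $M_s^0=\ell_sJ$, with $T=1$. Lemma 3.1 gives $\|M_s-M_s^0\|\le\varepsilon$, and $|k_s|\le e^{1/8}k$. Lemma 4.1 therefore yields
$$\|\mathcal U_t\,\partial\,\mathcal U_{-t}X-d(t)Y(0)\|_2\le C\varepsilon e^{|t|}\|Y(0)\|_2, \tag{4.4}$$
where $d(t)$ is the constant $n\times2n$ matrix
$$d(t)=\int_0^1\!\!\int k_s(\tau)\,M_s^0\,e^{-i(t+\tau)N_0}\,d\tau\,ds.$$

We compute $d(t)$. The addition formula for $\sinh$ gives $\partial_sM_s^0=-M_s^0N_0$, so that $M_s^0=M_{1/2}^0e^{-(s-1/2)N_0}$ for all complex $s$. Using (2.2) and $N_0^2=Q\oplus Q$, we find
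$$d(t)=e^{-\omega^2/2}M^0_{1/2}\int_0^1e^{-(2s-1)N_0}\,ds\;e^{-itN_0}=e^{-\omega^2/2}\,\frac{\sinh\omega}\omega\,M^0_{1/2+it}.$$
Explicitly,
$$d(t)\begin{pmatrix}\xi\\\eta\end{pmatrix}=\frac{e^{-\omega^2/2}}\omega\Big(\sinh\tfrac\omega2\,\cos\omega t\;(\xi-\eta)-i\cosh\tfrac\omega2\,\sin\omega t\;(\xi+\eta)\Big).$$
The weight $g$ is even, and
$$\int g(t)e^{it\nu}dt=\frac1{2\cosh(\nu/2)}. \tag{4.5}$$
It follows that
$$\int g(t)\,d(t)^*d(t)\,dt=h(\omega)\oplus h(\omega),\qquad h(\omega)=\frac{e^{-\omega^2}\sinh^2\omega}{4\omega^2\cosh\omega}.$$
The function $h$ is continuous and strictly positive on $[0,\sqrt\Lambda]$.

Finally, $\int g(t)e^{2|t|}dt<\infty$, because $\pi>2$. By (4.4) and the triangle inequality in $L^2(g\,dt)$,
$$\Big|\mathscr E(X)^{1/2}-\big\|(h(\omega)\oplus h(\omega))^{1/2}\,\nabla_\Omega X\big\|_2\Big|\le C\varepsilon\,\|\nabla_\Omega X\|_2.$$
This proves the theorem when $\varepsilon$ is small enough. ∎

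**Remark 4.4.** For $\Lambda=0$ the proof gives $\mathscr E=(\frac14+O(\varepsilon))\,\mathscr E_{\rm cl}$, uniformly in $n$. By the min–max principle, the whole spectrum of the sampler is then determined by a classical diffusion, up to a relative error $O(\beta^2\hbar^2L)$.

### 4.3. Construction of the semigroup

*Proof of Proposition 2.2.* The form $\mathscr E_{\rm cl}$ is closed on $\{X:\nabla_\Omega X\in L^2\}$, and $C_c^\infty\subset\mathcal Q$ is a core for it. By Theorem 4.3, $\mathscr E$ is closable, its closure has this same domain $\mathcal D$, and the two-sided bound holds on $\mathcal D$. In particular $\mathscr E(\Omega)=0$. Also $\mathscr E(X^*)=\mathscr E(X)$, since $(\partial_jX)^*=-\partial_jX^*$.

Write $L_j(t)=\mathcal U_t(L_j)$. For $X,X'\in\mathcal Q$, the sesquilinear form is
$$\mathscr E(X',X)=\sum_j\int g(t)\Big(\langle L_j(t)X',L_j(t)X\rangle+\langle X'L_j(t)^*,XL_j(t)^*\rangle\Big)dt-\sum_j\langle B_jX',XB_j\rangle. \tag{4.6}$$
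Indeed, for matrix units, each of the two cross terms in (2.3) is a multiple of $\langle B_jX',XB_j\rangle$. The multiples are $-e^{\pm\nu/2}e^{it\nu}$ for a single real $\nu$, and by (4.5) their integrals against $g$ add up to $-1$. The general case follows by continuity on $\mathcal Q$.

Let $X\in\mathcal Q$ be self-adjoint, with positive and negative parts $X_\pm$. Since $X_\pm^2\le X^2$, we have $X_\pm\in\mathcal Q$. For the pair $(X_+,X_-)$ the integral in (4.6) vanishes, because $X_+X_-=0$. Moreover $\langle B_jX_+,X_-B_j\rangle\ge0$, as one sees by compressing $X_\pm$ to finite spectral subspaces of $H$. Hence $\mathscr E(X_+,X_-)\le0$, and therefore
$$\mathscr E(X_+)\le\mathscr E(X),\qquad\mathscr E(|X|)\le\mathscr E(X). \tag{4.7}$$
By lower semicontinuity, (4.7) extends to all self-adjoint $X\in\mathcal D$. The same proof applies to matrices with entries in $\mathcal D$, with the form summed over the entries.

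The non-commutative Beurling–Deny theorem [Cip97, GL95] states that a closed form with these properties generates a completely positive semigroup $T_t$ fixing $\Omega$, and that
$$\sigma^{1/4}\mathscr P_t(A)\sigma^{1/4}=T_t(\sigma^{1/4}A\sigma^{1/4})$$
defines a KMS-symmetric quantum Markov semigroup. Formula (2.4) follows by duality. ∎

## 5. A non-commutative Nash inequality

A classical logarithmic Sobolev inequality for $\Omega^2\,dz$ bounds $\int|X|\,\Omega\,dz$ from below, where $|X|$ is the pointwise modulus of the kernel. For a positive operator $X$ we need a lower bound on $\operatorname{Tr}[\Omega X]=\int X\,\Omega\,dz$, and this integral may have large cancellations. The next theorem controls them.

**Theorem 5.1** (Nash inequality). *Under Assumption 2.1, every non-zero Hilbert–Schmidt operator $X$ with $\nabla_\Omega X\in L^2$ satisfies*
$$\alpha(\mu)\,\log\frac{\|X\|_2}{\|\sigma^{1/4}X\sigma^{1/4}\|_1}\le C\,\frac{\mathscr E_{\rm cl}(X)}{\|X\|_2^2}.$$

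The idea is to evolve $X$ in imaginary time until the pointwise modulus of its kernel is controlled by a Schatten norm. For $X\in C_c^\infty(\mathbb R^{2n})$ and $0\le s\le\frac14$, put
$$F_s=\frac{K_sXK_s}{K_{1+2s}},\qquad\pi_s(z)=K_{1+2s}(z)\,K_{1-2s}(z),$$
where the quotient is taken pointwise. Set
$$m(s)=\int|F_s|^2\pi_s\,dz,\qquad e(s)=\int|\nabla F_s|^2\pi_s\,dz.$$
Then $m(0)=\|X\|_2^2$, $e(0)=\mathscr E_{\rm cl}(X)$, and $\pi_{1/4}=\pi^{1/2}$.

The following lemma shows that little is lost during this evolution. Its proof is a frequency function argument, as in the theory of backward uniqueness [BT73].

**Lemma 5.2** (Frequency bound). *Let $X\neq0$ and $r=e/m$. For $0\le s\le\frac14$,*
$$r(s)\le Cr(0),\qquad m(s)\ge m(0)\,e^{-Cr(0)}.$$

*Proof.* Both $K_sXK_s$ and $K_{1+2s}$ solve $\partial_su=-(H_x+H_y)u$. Hence
$$\partial_sF=\tfrac12\Delta F-\nabla W_{1+2s}\cdot\nabla F,$$
where $\Delta$ is the Laplacian on $\mathbb R^{2n}$. Positivity of the kernels gives $|F_s|\le\sup|F_0|$. So $F$ is the bounded solution of a Kolmogorov equation whose drift has bounded derivatives of every positive order. Its spatial derivatives are therefore bounded. Since $\pi_s$ is a Schwartz function, the integrations by parts below are justified.

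Put
$$v=\tfrac12(\nabla W_{1-2s}-\nabla W_{1+2s}),\qquad\mathscr G=\Delta+\nabla\log\pi_s\cdot\nabla.$$
A direct computation gives
$$\partial_s\pi_s=\operatorname{div}(\pi_sv),\qquad(\partial_s-v\cdot\nabla)F=\tfrac12\mathscr GF.$$
By the first identity, $\frac d{ds}\int f\,\pi_s=\int(\partial_s-v\cdot\nabla)f\;\pi_s$. Since $\mathscr G$ is symmetric with respect to $\pi_s$, we obtain
$$m'=-e,\qquad e'=-\int|\mathscr GF|^2\pi_s+2\operatorname{Re}\int\overline{\nabla F}\cdot(\nabla v)\nabla F\;\pi_s.$$
Lemma 3.1 gives $\|\nabla v\|\le C$, and the Cauchy–Schwarz inequality gives $e^2\le m\int|\mathscr GF|^2\pi_s$. As long as $m>0$, it follows that
$$r'=\frac{e'}m+\frac{e^2}{m^2}\le Cr,\qquad(\log m)'=-r.$$
These inequalities yield both bounds, and show that $m$ stays positive. ∎

The next lemma uses the majorant property of even Schatten norms; see [Sim81].

**Lemma 5.3** (From kernels to trace norms). *We have*
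$$\int|F_{1/4}|\,\pi_{1/4}\,dz\le\|X\|_2^{1/2}\,\|\sigma^{1/4}X\sigma^{1/4}\|_1^{1/2}.$$

*Proof.* Let $Z=K_{1/4}XK_{1/4}=\sigma^{1/8}X\sigma^{1/8}$. The left-hand side equals
$$\int|Z(z)|\,K_{1/2}(z)\,dz=\operatorname{Tr}[\Theta^*Z]$$
for a kernel $\Theta$ with $|\Theta(z)|\le K_{1/2}(z)$. The kernel of $\Theta^*\Theta$ is bounded in modulus by $K_1$. Therefore
$$\|\Theta\|_4^4=\|\Theta^*\Theta\|_2^2\le\|K_1\|_2^2=1,$$
and Hölder's inequality gives $\operatorname{Tr}[\Theta^*Z]\le\|Z\|_{4/3}$.

Now apply the three lines theorem for Schatten norms to $\zeta\mapsto\sigma^{\zeta/4}X\sigma^{\zeta/4}$ on $0\le\operatorname{Re}\zeta\le1$. It gives $\|Z\|_{4/3}^2\le\|X\|_2\,\|\sigma^{1/4}X\sigma^{1/4}\|_1$. ∎

*Proof of Theorem 5.1.* We may assume that $\alpha(\mu)>0$. Since $\|\sigma^{1/4}X\sigma^{1/4}\|_1\le\|X\|_2$, both sides of the inequality are continuous in the form norm on non-zero $X$. So we may take $X\in C_c^\infty$ with $\|X\|_2=1$.

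Write $F=F_{1/4}$ and $\pi=\pi_{1/4}$. Jensen's inequality and the logarithmic Sobolev inequality for $\pi$ give
$$\log\frac{\|F\|_{L^2(\pi)}}{\|F\|_{L^1(\pi)}}\le\frac{\operatorname{Ent}_\pi(|F|^2)}{2\|F\|_{L^2(\pi)}^2}\le\frac{r(1/4)}{\alpha(\pi)}.$$
By Lemmas 5.2 and 3.2,
$$-\log\|F\|_{L^1(\pi)}\le C\Big(1+\frac1{\alpha(\pi)}\Big)r(0)\le\frac C{\alpha(\mu)}\,\mathscr E_{\rm cl}(X).$$
By Lemma 5.3, the left-hand side is at least $-\frac12\log\|\sigma^{1/4}X\sigma^{1/4}\|_1$. ∎

## 6. Functional inequalities

In this section we prove the main results. We assume throughout that $\varepsilon\le\varepsilon_0(\Lambda)$.

The potential $\sum_{i\le N}V(x^i)$ on $\mathbb R^{nN}$ satisfies Assumption 2.1 with the same $\Lambda$ and $\varepsilon$. Its Gibbs state is $\sigma_N=\sigma^{\otimes N}$, with square root $\Omega_N=\Omega^{\otimes N}$, and its position distribution is $\mu^{\otimes N}$. On the common core $\mathcal Q_0^{\otimes N}$, its form $\mathscr E_N$ is the sum of the forms of the $N$ factors. Hence its semigroup is $T_t^{\otimes N}$.

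Since $\alpha(\mu^{\otimes N})=\alpha(\mu)$, Theorems 4.3 and 5.1 provide a number $\gamma=\alpha(\mu)/C$ such that
$$\gamma\,\|X\|_2^2\,\log\frac{\|X\|_2}{\operatorname{Tr}[\Omega_NX]}\le\mathscr E_N(X) \tag{6.1}$$
for **every** $N$ and every non-zero positive operator $X$ in the domain of $\mathscr E_N$.

We need the typical projections from the proof of the quantum Stein lemma [HP91, BS03]. We recall the argument, since our Hilbert space is infinite-dimensional.

**Lemma 6.1** (Typical projections). *Let $\rho$ be a density operator with $D=\operatorname{Ent}_\sigma(\rho)<\infty$, and let $\delta>0$. There are positive operators $\rho_N$, each supported on a finite spectral subspace of $\sigma_N$, and projections $P_N$, such that*
$$\|\rho_N-\rho^{\otimes N}\|_1\to0,\qquad\rho_N\le e^{N(D+2\delta)}\sigma_N,$$
$$\operatorname{Tr}[\rho^{\otimes N}P_N]\to1,\qquad\operatorname{Tr}[\sigma_NP_N]\le e^{-N(D-2\delta)}.$$

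*Proof.* The Gibbs variational principle gives $\operatorname{Tr}[\rho H]\le D+\log\operatorname{Tr}e^{-H}<\infty$. So $E=2\operatorname{Tr}[\rho H]$ and the von Neumann entropy $S$ of $\rho$ are finite, and $D=E-S$.

Let $\Pi$ be the spectral projection of $\rho^{\otimes N}$ for $[e^{-N(S+\delta)},e^{-N(S-\delta)}]$. Let $\Pi'$ be that of $\sigma_N$ for $[e^{-N(E+\delta)},e^{-N(E-\delta)}]$. By the law of large numbers, both have probability tending to $1$ in the state $\rho^{\otimes N}$. Hence $\rho_N=\Pi'\Pi\rho^{\otimes N}\Pi\Pi'$ satisfies $\|\rho_N-\rho^{\otimes N}\|_1\to0$. Moreover,
$$\rho_N\le e^{-N(S-\delta)}\Pi'\le e^{N(D+2\delta)}\sigma_N.$$
Let $P_N$ be the support projection of $\rho_N$. Then $\operatorname{Tr}[\rho^{\otimes N}P_N]\to1$. Also $P_N\le\Pi'$, and the rank of $P_N$ is at most $e^{N(S+\delta)}$. This gives the last bound. ∎

The passage from (6.1) to the Rényi divergence of order two in the next proof is standard [MF18]. The passage from there to the relative entropy is due, in finite dimensions, to [CDL26].

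**Proposition 6.2** (Entropy decay). *For every density operator $\rho$ and all $t\ge0$,*
$$\operatorname{Ent}_\sigma(\mathscr P_t^\dagger\rho)\le e^{-\gamma t}\operatorname{Ent}_\sigma(\rho).$$

*Proof.* Let $X\ge0$ be Hilbert–Schmidt with $\operatorname{Tr}[\Omega_NX]=1$, and put $X_t=T_t^{\otimes N}X$. Then $X_t\ge0$ and $\operatorname{Tr}[\Omega_NX_t]=1$. By (6.1), for $t>0$,
$$\frac d{dt}\log\|X_t\|_2^2=-\frac{2\,\mathscr E_N(X_t)}{\|X_t\|_2^2}\le-\gamma\log\|X_t\|_2^2.$$
Consequently
$$\log\|X_t\|_2^2\le e^{-\gamma t}\log\|X\|_2^2. \tag{6.2}$$

We may assume that $D=\operatorname{Ent}_\sigma(\rho)$ is finite. By monotonicity of the relative entropy, so is $D'=\operatorname{Ent}_\sigma(\mathscr P_t^\dagger\rho)$. Take $\rho_N$ from Lemma 6.1 applied to $\rho$, and take $P_N$ from the same lemma applied to $\mathscr P_t^\dagger\rho$. Put
$$X=\frac{\sigma_N^{-1/4}\rho_N\,\sigma_N^{-1/4}}{\operatorname{Tr}\rho_N}.$$
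Then $X\ge0$, $\operatorname{Tr}[\Omega_NX]=1$, and $\|X\|_2^2\le e^{N(D+2\delta)}/\operatorname{Tr}\rho_N$.

By (2.4), the operator $\sigma_N^{1/4}X_t\sigma_N^{1/4}$ differs from $(\mathscr P_t^\dagger\rho)^{\otimes N}$ by $o(1)$ in trace norm as $N\to\infty$. Hence
$$1-o(1)=\operatorname{Tr}[\sigma_N^{1/4}P_N\sigma_N^{1/4}X_t]\le\operatorname{Tr}[\sigma_NP_N]^{1/2}\,\|X_t\|_2\le e^{-N(D'-2\delta)/2}\,\|X_t\|_2.$$
Insert these bounds in (6.2), divide by $N$, and let $N\to\infty$. We obtain $D'-2\delta\le e^{-\gamma t}(D+2\delta)$. Since $\delta>0$ is arbitrary, the result follows. ∎

In the commutative setting, Nash inequalities imply logarithmic Sobolev inequalities by truncation at infinitely many levels [BCLS95]. On tensor powers a single level suffices, and this version survives for operators.

**Proposition 6.3** (Logarithmic Sobolev inequality). *We have $\alpha(\mathscr L)\ge\gamma$.*

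*Proof.* Suppose first that $X=\sqrt\rho\in\mathcal Q$. Then $\rho$ has finite energy, so $D=\operatorname{Ent}_\sigma(\rho)<\infty$. We may assume that $D>0$. Fix $0<\delta<D/3$, and set
$$c_N=e^{N(D-3\delta)/2},\qquad Z=(X^{\otimes N}-c_N\Omega_N)_+.$$
By (4.7) and $\mathscr E_N(\Omega_N)=0$,
$$\mathscr E_N(Z)\le\mathscr E_N(X^{\otimes N})=N\,\mathscr E(X).$$
Since $0\le\|Z\|_2^2=\operatorname{Tr}[Z(X^{\otimes N}-c_N\Omega_N)]$, we have
$$c_N\operatorname{Tr}[\Omega_NZ]\le\operatorname{Tr}[ZX^{\otimes N}]\le\|Z\|_2.$$

With $P_N$ from Lemma 6.1, the operator $Z'=P_NX^{\otimes N}P_N$ is positive, $\|Z'\|_2\le1$, and $\|Z'-X^{\otimes N}\|_2\to0$. Therefore
$$\|Z\|_2\ge\operatorname{Tr}[Z'(X^{\otimes N}-c_N\Omega_N)]\ge1-o(1)-c_N\operatorname{Tr}[\sigma_NP_N]^{1/2}=1-o(1).$$
Applying (6.1) to $Z$ gives
$$\gamma\,(1-o(1))\log c_N\le N\,\mathscr E(X).$$
Letting $N\to\infty$ and then $\delta\to0$, we find $\gamma D\le2\,\mathscr E(X)$.

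For general $X=\sqrt\rho\in\mathcal D$, choose self-adjoint unit vectors $X_l\in\mathcal Q$ that converge to $X$ in the form norm. Then $|X_l|\in\mathcal Q$, $\mathscr E(|X_l|)\le\mathscr E(X_l)$, and $X_l^2\to\rho$ in trace norm. The result follows from the lower semicontinuity of the relative entropy. ∎

*Proof of Theorem 2.3.* Assertion (3) is Proposition 6.2, and the lower bound in (2) is Proposition 6.3. The lower bound in (1) follows from Theorem 4.3 and Lemma 3.2 with $T=1$.

For the upper bounds, let $f$ be a real smooth function on $\mathbb R^n$ that is bounded and has bounded gradient. Put $X(x,y)=f(x)\Omega(x,y)$. Then
$$\mathscr E(X)\le C\int|\nabla f|^2d\mu,\qquad\|X\|_2^2-|\langle\Omega,X\rangle|^2=\operatorname{Var}_\mu(f).$$
This proves the upper bound in (1).

Suppose now that $\int f^2d\mu=1$, and let $\rho=XX^*$. The position distribution of $\rho$ is $f^2\mu$. By monotonicity, $\operatorname{Ent}_\mu(f^2)\le\operatorname{Ent}_\sigma(\rho)$. Apply the matrix version of (4.7) to
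$$\begin{pmatrix}0&X\\X^*&0\end{pmatrix},$$
whose absolute value is $\operatorname{diag}(\sqrt\rho,|X|)$. We find that $\sqrt\rho\in\mathcal D$ and $\mathscr E(\sqrt\rho)\le2\,\mathscr E(X)$. Hence
$$\alpha(\mathscr L)\operatorname{Ent}_\mu(f^2)\le C\int|\nabla f|^2d\mu,$$
which is the upper bound in (2). ∎

*Proof of Corollary 2.4.* Take $c_0=2\sqrt{\varepsilon_0(0)}$. By (2.1), Assumption 2.1 holds with $Q=0$ and $\varepsilon\le\varepsilon_0(0)\le\frac14$. Moreover, $V''\ge\kappa'$, where $\kappa'=(\beta\hbar/2)^2\kappa\le\frac14$.

Write the Feynman–Kac formula (3.1) with $T=2$ and $y=x$, using $\frac12\kappa'|x|^2$ as the quadratic part. The remaining potential is convex. By Prékopa's theorem [BL76], the expectation in (3.1) is therefore a log-concave function of $x$. Mehler's formula then gives
$$(-\log\mu)''\ge2\sqrt{\kappa'}\tanh\sqrt{\kappa'}\ge\kappa'.$$
Hence $\alpha(\mu)\ge\kappa'$. Apply Theorem 2.3(3) at time $(\beta\hbar)^{-2}t$. ∎

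**Remark 6.4** (Optimality). Suppose that the relative entropy decays at rate $r$. Let $A$ be bounded and self-adjoint, with $\operatorname{Tr}[\sigma A]=0$ and $\|A\|\le1$. Pinsker's inequality, applied to the initial state $\sigma^{1/2}(1+A)\sigma^{1/2}$, gives $\langle X,T_tX\rangle=O(e^{-rt/2})$ for $X=\sigma^{1/4}A\sigma^{1/4}$. Such $X$ span a dense subspace of $\Omega^\perp$, so $r\le2\lambda(\mathscr L)\le C\lambda(\mu)$. Taking $U=\frac\kappa2|x|^2$, we see that the rate in Corollary 2.4 is optimal up to the constant $c$.
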